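\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncyr}{}
\DeclareFontShape{U}{wncyr}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
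\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\smat}[4]{\begin{psmallmatrix} #1 & #2 \\ #3 & #4 \end{psmallmatrix}}

\title{Residual densities of cubic twisted L-values \\ without classifying Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Angdinata showed that, for a rational elliptic curve of analytic rank zero, the algebraic L-values of its cubic twists of prime conductor are distributed modulo $1 - \zeta_3$ in one of twelve ways. His proof passes through the classification of $3$-adic Galois images. This paper gives a short proof that uses no classification of Galois images or of torsion subgroups. The denominator of the untwisted L-value is controlled by a rational cusp, and the hardest case reduces to counting the values of a product of two linear forms over $\FF_3$.
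\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\QQ$ of conductor $N$ with $L(E, 1) \ne 0$. Each prime $p \equiv 1 \bmod 3$ not dividing $N$ is the conductor of two cubic Dirichlet characters $\chi$, and normalising the central values of $E$ and of its twists by periods gives algebraic numbers $\LLL(E) \in \QQ$ and $\LLL(E, \chi) \in \QQ(\zeta_3)$. If the Manin constant $c_0(E)$ is prime to $3$, then $\LLL(E, \chi)$ has a residue in $\FF_3$ modulo $1 - \zeta_3$, which is the same for both characters. Write $\delta_E(\lambda)$ for the natural density, among these primes $p$, of those for which the residue is $\lambda$.

Motivated by numerical data of Kisilevsky--Nam \cite{KN22}, Angdinata determined these densities under the Birch--Swinnerton-Dyer conjecture \cite[Theorem 1.3]{Ang24}. The purpose of this paper is to give a simpler proof of his theorem, in the following form.

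\begin{theorem}[Theorem \ref{thm:density}]
\label{thm:main}
Let $E$ be an elliptic curve over $\QQ$ with $L(E, 1) \ne 0$ and $3 \nmid c_0(E)$. If $E$ has a rational point of order $9$, assume the $3$-part of the Birch--Swinnerton-Dyer conjecture for $E$. Then the triple $(\delta_E(0), \delta_E(1), \delta_E(2))$ exists, is determined by $\LLL(E)$ and the mod-$9$ Galois image, and is among
\begin{gather*}
(1, 0, 0), \ (\tfrac38, \tfrac38, \tfrac14), \ (\tfrac38, \tfrac14, \tfrac38), \ (\tfrac12, \tfrac12, 0), \ (\tfrac12, 0, \tfrac12), \ (\tfrac18, \tfrac34, \tfrac18), \\
(\tfrac18, \tfrac18, \tfrac34), \ (\tfrac14, \tfrac12, \tfrac14), \ (\tfrac14, \tfrac14, \tfrac12), \ (\tfrac59, \tfrac29, \tfrac29), \ (\tfrac13, \tfrac23, 0), \ (\tfrac13, 0, \tfrac23).
\end{gather*}
More precisely, $v \coloneqq \ord_3 \LLL(E)$ is at least $-1$. If $b \in \FF_3^\times$ is the residue of $3^{-v}\LLL(E)$, then the reordered triple $(\delta_E(0), \delta_E(-b), \delta_E(b))$ is as follows.
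\begin{itemize}
\item If $v > 0$, or if $v = 0$ and $E$ has a rational point of order $3$, then it is $(1, 0, 0)$.
\item If $v = 0$, then it is given by \eqref{eq:mod3} in terms of the order of the mod-$3$ Galois image.
\item If $v = -1$, then it is given by \eqref{eq:mod9} in terms of a subspace of $\FF_3^2$ read off from the mod-$9$ Galois image.
\end{itemize}
\end{theorem}

The conjecture equates $\LLL(E)$ with the Birch--Swinnerton-Dyer quotient $\BSD(E)$, and Appendix \ref{sec:tables} checks that \eqref{eq:mod3} and \eqref{eq:mod9} return the triple in every row of Angdinata's two tables. His statement is therefore recovered in full.

Both proofs start from a classical congruence between $\LLL(E, \chi)$ and $-\LLL(E)\#E(\FF_p)$, a version of which is in Fearnley--Kisilevsky--Kuwata \cite[Section 3]{FKK12}, and both then apply Chebotarev's theorem. In the case $v = -1$, the original proof takes the $21$ relevant groups from the classification of $3$-adic images by Rouse--Sutherland--Zureick-Brown \cite{RSZB22}, and counts matrices in each. Here this is replaced by the identity
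$$ \det\left(1 - \begin{pmatrix} 1 + 3\alpha & \beta \\ 3\gamma & 1 + 3\alpha' \end{pmatrix}\right) \equiv -3\beta\gamma \mod 9, $$
in which $\beta$ and $\gamma$ are additive characters modulo $3$. All that matters about the Galois image is which linear relations they satisfy. Using the product of the off-diagonal entries of a residually reducible representation is a familiar idea, going back to Ribet \cite{Rib76} and, for point counts, to Katz \cite{Kat81}.

The other difficult step in the original proof is the bound $v \ge -1$ \cite[Theorem 1.4]{Ang24}. It is obtained there from Mazur's torsion theorem, results on Tamagawa numbers by Lorenzini \cite{Lor11} and Barrios--Roy \cite{BR22}, and the classifications of mod-$3$ and $3$-adic images \cite{Zyw15, RSZB22}. None of these is needed for the following result.

\begin{theorem}[Theorem \ref{thm:valuation}]
Let $E$ be an elliptic curve over $\QQ$ with $L(E, 1) \ne 0$, let $q \nmid c_0(E)$ be an odd prime, and let $q^t$ exactly divide the order of the torsion subgroup. Then $\ord_q \LLL(E) \ge -t$. Under the $q$-part of the Birch--Swinnerton-Dyer conjecture, $q^t \mid \Tam(E)\#\Sha(E)$ and $\ord_q \BSD(E) \ge -1$.
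\end{theorem}

The first inequality and the divisibility come from the rationality of the cusp $0$. This observation is due to Agashe--Stein for optimal quotients \cite[page 468]{AS05}, and is discussed by Melistas \cite[Section 1]{Mel23}; the argument does not need optimality. What remains is the case $t \ge 2$, which is settled by reduction modulo $2$ and $3$.

Sections \ref{sec:symbols}, \ref{sec:valuation} and \ref{sec:density} contain the whole proof of Theorem \ref{thm:main}. The other two sections are supplements. Section \ref{sec:unit} deduces Angdinata's formula for the sign of $\LLL(E, \chi)$ \cite[Theorem 1.1]{Ang24} from the same congruence, without Stevens's conjecture. Section \ref{sec:kummer} shows how to read the densities for $v = -1$ directly from a Weierstrass equation. His result on the normalisation of Kisilevsky--Nam \cite[Theorem 1.2]{Ang24} is not revisited. Numbering and comparisons refer to the arXiv version of \cite{Ang24}.

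\section{Background and conventions}

This section fixes notation and lists the standard facts that will be used.

From now on, $E$ is an elliptic curve over $\QQ$ of conductor $N$ with $L(E, 1) \ne 0$. Let $\omega$ be a minimal differential, let $\Lambda$ be its period lattice, and let $\Omega \coloneqq \int_{E(\RR)} |\omega|$. Whether $E(\RR)$ has one component or two, $2\operatorname{Re}\Lambda = \Omega\ZZ$. Write $\tor(E)$ for the torsion subgroup of $E(\QQ)$, write $\Tam(E)$ for the product of the Tamagawa numbers $\Tam_\ell(E)$, and write $\Sha(E)$ for the Tate--Shafarevich group, which is finite by Gross--Zagier and Kolyvagin.

Let $f(z) = \sum a_n e^{2\pi inz}$ be the newform of $E$. By modularity \cite{BCDT01}, there is a non-constant morphism $\phi : X_0(N) \to E$ over $\QQ$ with $\phi(\infty) = 0$. For $\phi$ of minimal degree and suitable sign, $\phi^*\omega = c_0(E) \cdot 2\pi i f(z)\,dz$, where the Manin constant $c_0(E)$ is a positive integer. The cusp $0$ is a rational point of $X_0(N)$.

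For an even primitive Dirichlet character $\chi$ of prime conductor $p \nmid N$, let $L(E, \chi, s) \coloneqq \sum \chi(n)a_n n^{-s}$. The Gauss sum satisfies $\tau(\chi)\tau(\overline\chi) = p$. Set
$$ \LLL(E) \coloneqq \frac{L(E, 1)}{\Omega}, \qquad \LLL(E, \chi) \coloneqq \frac{p\,L(E, \chi, 1)}{\tau(\chi)\Omega}, \qquad \BSD(E) \coloneqq \frac{\Tam(E)\#\Sha(E)}{\#\tor(E)^2}. $$
In particular $\LLL(E, \chi) = 0$ when the twist vanishes at $s = 1$. The Birch--Swinnerton-Dyer conjecture for $E$ states that $\LLL(E) = \BSD(E)$, and its $q$-part states that the two sides have the same $q$-adic valuation.

Let $\overline\rho_{E, n}$ be the Galois representation on $E[n]$, whose determinant is the cyclotomic character, and set
$$ G \coloneqq \{M \in \im\overline\rho_{E, 9} \mid \det M \equiv 1 \bmod 3\}. $$
If $M_p \in \im\overline\rho_{E, 9}$ is a Frobenius element at a prime $p \nmid 3N$, then
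\begin{equation}
\label{eq:count}
\#E(\FF_p) = 1 - a_p + p \equiv \det(1 - M_p) \mod 9,
\end{equation}
and $M_p \in G$ exactly when $p \equiv 1 \bmod 3$. By Chebotarev's theorem, as $p$ runs over the primes $p \equiv 1 \bmod 3$, the value $\det(1 - M_p)$ is distributed like $\det(1 - M)$ for a uniformly chosen $M \in G$.

\section{Modular symbols}
\label{sec:symbols}

This section proves the two facts about L-values on which everything else rests. The method is that of Manin \cite{Man72}; see also Wiersema--Wuthrich \cite{WW22}.

\begin{proposition}
\label{prop:symbols}
Write $c \coloneqq c_0(E)$.
\begin{enumerate}
\item The number $2c\LLL(E)\#\tor(E)$ is an integer.
\item If $\chi$ has odd prime order $q$ and prime conductor $p \nmid N$, then
$$ 2c\LLL(E, \chi) \equiv -2c\LLL(E)\#E(\FF_p) \mod (1 - \zeta_q), $$
where the left side lies in $\ZZ[\zeta_q]$ and the right side lies in $\ZZ$.
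\end{enumerate}
\end{proposition}

\begin{proof}
For $r \in \QQ$, let $I(r) \coloneqq 2\pi i\int_{i\infty}^r f(z)\,dz$, along a vertical line. Then $I(0) = L(E, 1)$ and $I(1 - r) = \overline{I(r)}$, and $\phi(r)$ is the class of $cI(r)$ in $\CC / \Lambda = E(\CC)$. Let $p \nmid N$ be prime. For $0 < a < p$, the cusp $a / p$ is $\Gamma_0(N)$-equivalent to $0$, so
$$ m_a \coloneqq c\big(I(a / p) - I(0)\big) \in \Lambda. $$
Integrating the Hecke relation $a_pf(z) = pf(pz) + p^{-1}\sum_{a = 0}^{p - 1} f((z + a) / p)$ from $i\infty$ to $0$ gives $(a_p - 2)I(0) = \sum_{a = 1}^{p - 1} I(a / p)$, that is,
\begin{equation}
\label{eq:hecke}
-cL(E, 1)\#E(\FF_p) = \sum_{a = 1}^{p - 1} m_a.
\end{equation}
Thus the rational point $\phi(0)$ is torsion. It is then killed by $\#\tor(E)$, so $cL(E, 1)\#\tor(E) \in \Lambda$, and taking real parts proves the first statement.

For the second, integrate $\tau(\overline\chi)\sum \chi(n)a_n e^{2\pi inz} = \sum_{a = 1}^{p - 1} \overline\chi(a)f(z + a / p)$ along the same path. Since $\sum \overline\chi(a) = 0$, the result is Birch's formula in the form
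\begin{equation}
\label{eq:birch}
c\,\Omega\LLL(E, \chi) = \sum_{a = 1}^{p - 1} \overline\chi(a)m_a.
\end{equation}
Now $m_{p - a} = \overline{m_a}$ and $\chi$ is even, so $m_a$ can be replaced by its real part in both \eqref{eq:hecke} and \eqref{eq:birch}. In terms of the integers $n_a \coloneqq 2\operatorname{Re}(m_a) / \Omega$, they become
\begin{equation}
\label{eq:sums}
-2c\LLL(E)\#E(\FF_p) = \sum_{a = 1}^{p - 1} n_a, \qquad 2c\LLL(E, \chi) = \sum_{a = 1}^{p - 1} \overline\chi(a)n_a.
\end{equation}
These sums are congruent because $\overline\chi(a) \equiv 1 \bmod (1 - \zeta_q)$.
\end{proof}

\section{Denominators of L-values}
\label{sec:valuation}

This section bounds the denominator of $\LLL(E)$ at an odd prime $q$. Proposition \ref{prop:symbols} already does so unless $q^2$ divides $\#\tor(E)$, and in that case the Tamagawa numbers at $2$ and $3$ make up the difference. Much finer results of this kind are due to Lorenzini \cite{Lor11}.

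\begin{lemma}
\label{lem:tamagawa}
If $E$ has a rational point of order $q^t$, with $q$ an odd prime and $t \ge 2$, then $q^{2t - 1} \mid \Tam(E)$.
\end{lemma}

\begin{proof}
For $\ell \in \{2, 3\}$, let $N_\ell \le 2\ell + 1$ be the number of non-singular $\FF_\ell$-points on the reduction of a minimal equation. The kernel of reduction has index $\Tam_\ell(E)N_\ell$ in $E(\QQ_\ell)$. It is a pro-$2$ group for $\ell = 2$, and is isomorphic to $\ZZ_3$ for $\ell = 3$ \cite[IV.6.4 and VII.2]{Sil09}. In neither case does it contain a point of order $q$, so
$$ q^t \mid \Tam_\ell(E)N_\ell. $$
Since $N_3 \le 7 < q^2$, it follows that $q^{t - 1} \mid \Tam_3(E)$.

Suppose that $q \mid N_2$. Split multiplicative reduction has $N_2 = 1$ and additive reduction has $N_2 = 2$, so the reduction at $2$ is good or non-split multiplicative, and $\Tam_2(E) \le 2$ \cite[IV.9]{Sil94}. Then $q^t$ divides $N_2 \le 5$, which is absurd. Hence $q \nmid N_2$ and $q^t \mid \Tam_2(E)$.
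\end{proof}

\begin{theorem}
\label{thm:valuation}
Let $q$ be an odd prime, and let $t \coloneqq \ord_q \#\tor(E)$.
\begin{enumerate}
\item Unconditionally, $\ord_q(c_0(E)\LLL(E)) \ge -t$.
\item If $\ord_q \LLL(E) = \ord_q \BSD(E)$, then $q^t \mid c_0(E)\Tam(E)\#\Sha(E)$ and $\ord_q(c_0(E)\LLL(E)) \ge -1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:symbols}.1. Under the hypothesis of the second,
$$ \ord_q\big(c_0(E)\Tam(E)\#\Sha(E)\big) = \ord_q\big(c_0(E)\LLL(E)\big) + 2t \ge t, $$
which is the divisibility. The last inequality is contained in the first statement if $t \le 1$. If $t \ge 2$, then $E$ has a rational point of order $q^t$, because subgroups of $E(\RR)$ of odd order are cyclic. Lemma \ref{lem:tamagawa} then gives $\ord_q \BSD(E) \ge (2t - 1) - 2t = -1$.
\end{proof}

\section{Units of twisted L-values}
\label{sec:unit}

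This section records the sign formula, which is not used later. Let $\chi$ be cubic of prime conductor $p \nmid N$, let $K$ be the cubic field that it cuts out, and let $\LLL(E / K) \coloneqq pL(E / K, 1) / \Omega^3$. When this is non-zero, the Birch--Swinnerton-Dyer conjecture over $K$ equates it with $\BSD(E / K)$. The computation of $\LLL(E, \chi)$ up to sign below follows Dokchitser--Evans--Wiersema \cite{DEW21}.

\begin{corollary}
If $\ord_3(c_0(E)\LLL(E)\#E(\FF_p)) = 0$, then $R \coloneqq \sqrt{\LLL(E / K) / \LLL(E)}$ is a positive rational number, and
$$ \LLL(E, \chi) = u\,\overline\chi(N)R, \qquad \text{where } u = \pm1 \text{ and } u \equiv -\#E(\FF_p)\LLL(E) / R \mod 3. $$
\end{corollary}

\begin{proof}
The root number of $E$ is $1$, so the functional equation of the twist \cite[Theorem 3.66]{Shi71} gives $L(E, \chi, 1) = \chi(N)\tau(\chi)^2p^{-1}L(E, \overline\chi, 1)$, or equivalently $\LLL(E, \chi) = \chi(N)\LLL(E, \overline\chi)$. By \eqref{eq:sums}, $\LLL(E, \chi)$ and $\LLL(E, \overline\chi)$ are complex conjugates in $\QQ(\zeta_3)$. Since $\chi(N)^3 = 1$, the number $r \coloneqq \chi(N)\LLL(E, \chi)$ is real, and hence rational. Artin formalism gives $\LLL(E / K) = \LLL(E)\LLL(E, \chi)\LLL(E, \overline\chi) = \LLL(E)r^2$, so $|r| = R$. Finally, Proposition \ref{prop:symbols}.2 gives $c_0(E)r \equiv -c_0(E)\LLL(E)\#E(\FF_p) \not\equiv 0 \bmod 3$. Thus $r \ne 0$, and dividing by $c_0(E)R$ gives the congruence for $u = r / R$.
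\end{proof}

\section{Residual densities of twisted L-values}
\label{sec:density}

This section proves the main theorem. By \eqref{eq:count} and Proposition \ref{prop:symbols}, the task is to find the distribution of $\det(1 - M)$ on $G$. The first lemma does this modulo $3$. The second does it modulo $9$ when there is a rational point of order $3$. Both apply to arbitrary subgroups, so it is irrelevant which subgroups come from elliptic curves.

\begin{lemma}
\label{lem:mod3}
Let $H$ be a subgroup of $\SL_2(\FF_3)$. Its order, and the proportions of $M \in H$ with $\det(1 - M)$ equal to $0$, $1$ and $-1$ respectively, form one of the columns of
\begin{equation}
\label{eq:mod3}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|}
\hline
\#H & 1 \text{ or } 3 & 2 \text{ or } 6 & 4 & 8 & 24 \\
\hline
\text{proportions} & (1, 0, 0) & (\tfrac12, \tfrac12, 0) & (\tfrac14, \tfrac14, \tfrac12) & (\tfrac18, \tfrac18, \tfrac34) & (\tfrac38, \tfrac38, \tfrac14) \\
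\hline
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Since $\det(1 - M) = 2 - \tr M$, the Cayley--Hamilton theorem shows that this is $0$ when $M$ is unipotent, $1$ when $-M$ is unipotent, and $-1$ when $M^2 = -1$, and that there are no other cases. In the last two cases $-1$ is a power of $M$. So if $-1 \notin H$, then all elements of $H$ are unipotent and $\#H \in \{1, 3\}$.

If $-1 \in H$ and $H$ has $k$ unipotent elements, then the proportions are $(k / \#H, \, k / \#H, \, 1 - 2k / \#H)$. The non-trivial unipotent elements of $\SL_2(\FF_3)$ lie in its four subgroups of order $3$, one for each line in $\FF_3^2$. Each of these has a normaliser of order $6$, and any two generate $\SL_2(\FF_3)$. If $H$ contains none of them, then $k = 1$ and $\#H \in \{2, 4, 8\}$. If it contains exactly one, then it normalises that one, so $k = 3$ and $\#H = 6$. Otherwise $k = 9$ and $\#H = 24$.
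\end{proof}

Let $\Gamma$ be the subgroup of $\GL_2(\ZZ / 9\ZZ)$ consisting of the matrices
$$ M = \begin{pmatrix} 1 + 3\alpha & \beta \\ 3\gamma & 1 + 3\alpha' \end{pmatrix}, $$
and regard $\beta$ and $\gamma$ as functions $\Gamma \to \FF_3$.

\begin{lemma}
\label{lem:mod9}
The map $(\beta, \gamma) : \Gamma \to \FF_3^2$ is a homomorphism, and $\det(1 - M) = -3\beta\gamma$. If a subgroup of $\Gamma$ has image $V \subseteq \FF_3^2$, then the proportions of its elements with $\det(1 - M)$ equal to $0$, $3$ and $-3$ respectively are
\begin{equation}
\label{eq:mod9}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
V & \text{inside an axis} & \FF_3^2 & \text{the line } \gamma = -\beta & \text{the line } \gamma = \beta \\
\hline
\text{proportions} & (1, 0, 0) & (\tfrac59, \tfrac29, \tfrac29) & (\tfrac13, \tfrac23, 0) & (\tfrac13, 0, \tfrac23) \\
\hline
\end{array}
\end{equation}
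\end{lemma}

\begin{proof}
The diagonal entries are $1$ modulo $3$, so multiplying two matrices adds their upper right entries modulo $3$ and their lower left entries modulo $9$. Also $\det(1 - M) = 9\alpha\alpha' - 3\beta\gamma = -3\beta\gamma$. The fibres of a homomorphism all have the same size, so the proportions are those of the values $0$, $1$ and $-1$ of $-\beta\gamma$ on $V$. This function vanishes on the axes, and takes these values $5$, $2$ and $2$ times on $\FF_3^2$. The only other subspaces are the lines $\gamma = \mp\beta$, on which it equals $\pm\beta^2$.
\end{proof}

If $E$ has a rational point $P$ of order $3$, choose a basis $e_1, e_2$ of $E[9]$ with $3e_1 = P$. Every element of $G$ fixes $P$ and has determinant $1$ modulo $3$, so $G \subseteq \Gamma$.

\begin{theorem}
\label{thm:density}
Suppose that $3 \nmid c_0(E)$. If $E$ has a rational point of order $9$, assume that $\ord_3 \LLL(E) = \ord_3 \BSD(E)$. Let $v \coloneqq \ord_3 \LLL(E)$, let $b \in \FF_3^\times$ be the residue of $3^{-v}\LLL(E)$, and write $\delta \coloneqq (\delta_E(0), \delta_E(-b), \delta_E(b))$. Then $v \ge -1$, and the following hold.
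\begin{enumerate}
\item If $v > 0$, then $\delta = (1, 0, 0)$.
\item If $v = 0$, then $\delta$ is the entry of \eqref{eq:mod3} with $\#H = \tfrac12\#\im\overline\rho_{E, 3}$. It is $(1, 0, 0)$ if $3 \mid \#\tor(E)$.
\item If $v = -1$, then $3 \mid \#\tor(E)$, and $\delta$ is the entry of \eqref{eq:mod9} with $V = (\beta, \gamma)(G)$.
\end{enumerate}
Consequently, all the assertions of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
If $E$ has no rational point of order $9$, then $9 \nmid \#\tor(E)$, and Theorem \ref{thm:valuation}.1 gives $v \ge -1$. Otherwise Theorem \ref{thm:valuation}.2 does. As $2c_0(E)$ is prime to $3$, Proposition \ref{prop:symbols}.2 shows that the residue of $\LLL(E, \chi)$ is that of
$$ -\LLL(E)\#E(\FF_p). $$
If $v > 0$, then this residue is always $0$.

If $v = 0$, then it is $-b\det(1 - M_p)$ by \eqref{eq:count}. Apply Chebotarev's theorem and Lemma \ref{lem:mod3} to the reduction $H$ of $G$ modulo $3$. This is $\im\overline\rho_{E, 3} \cap \SL_2(\FF_3)$, which has index $2$ in $\im\overline\rho_{E, 3}$. If $3 \mid \#\tor(E)$, then $H$ fixes a non-zero vector, so $\det(1 - M)$ vanishes on $H$.

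If $v = -1$, then $3 \mid \#\tor(E)$ by Theorem \ref{thm:valuation}.1, so $G \subseteq \Gamma$. The residue is $-b\det(1 - M_p) / 3$ by \eqref{eq:count}, and Chebotarev's theorem and Lemma \ref{lem:mod9} give $\delta$.

In all cases $\delta$ is determined by $v$ and $\im\overline\rho_{E, 9}$. Letting $b$ take both values in \eqref{eq:mod3} and \eqref{eq:mod9} produces the twelve triples of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The residue $b$ is taken from $\LLL(E)$. It may be taken from $\BSD(E)$ when the Birch--Swinnerton-Dyer conjecture holds for $E$, as is assumed in \cite[Theorem 1.3]{Ang24}. The $3$-part of the conjecture identifies only the valuations.
\end{remark}

\section{Kummer characters}
\label{sec:kummer}

This section makes the case $v = -1$ explicit, and shows without any classification that the last column of \eqref{eq:mod9} never arises over $\QQ$. An elliptic curve with a rational point of order $3$ has an equation
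\begin{equation}
\label{eq:curve}
y^2 + Axy + By = x^3,
\end{equation}
with that point at $(0, 0)$. Put $D \coloneqq A^3 - 27B$, so that the discriminant is $B^3D$. By V\'elu's formulae \cite{Vel71}, the quotient by this point is $y^2 + Axy + By = x^3 - 5ABx - A^3B - 7B^2$, of discriminant $BD^3$. Recall also that, in characteristic zero, the $3$-division field of an elliptic curve contains the cube roots of its discriminant \cite[Section 5.3]{Ser72}.

\begin{proposition}
\label{prop:kummer}
Let $p \equiv 1 \bmod 3$ be prime, and let $\ind : \FF_p^\times \to \FF_3$ be a surjective homomorphism. If $A, B \in \FF_p$ and $BD \ne 0$, then the number of $\FF_p$-points of the elliptic curve \eqref{eq:curve} is $3\ind(B)\ind(D)$ modulo $9$.
\end{proposition}

\begin{proof}
First treat $A$ and $B$ as indeterminates. Then \eqref{eq:curve} is an elliptic curve $\EEE$ over the normal domain $S \coloneqq \ZZ[\zeta_3, A, B, 1 / (3BD)]$, with fraction field $F$ say. The \'etale fundamental group $\pi$ of $\operatorname{Spec} S$ is a quotient of the absolute Galois group of $F$. It acts on $\EEE[9]$ through $\Gamma$, in a basis $e_1, e_2$ with $3e_1 = P \coloneqq (0, 0)$, and so $\beta$ and $\gamma$ become characters of $\pi$.

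Let $\EEE' \coloneqq \EEE / \langle P \rangle$. The action of $\pi$ on $\EEE[3]$ in the basis $3e_1, 3e_2$ is $\smat{1}{\beta}{0}{1}$, and its action on $\EEE'[3]$ in the image of $e_1, 3e_2$ is $\smat{1}{0}{\gamma}{1}$. Hence $\beta$ and $\gamma$ cut out $F(\EEE[3])$ and $F(\EEE'[3])$. These fields have degree at most $3$ over $F$, and contain cube roots of the non-cubes $D$ and $B$ respectively. It follows that $\beta$ and $\gamma$ are, up to sign, the Kummer characters $\kappa_D, \kappa_B : \pi \to \mu_3 \cong \FF_3$. By Lemma \ref{lem:mod9}, there is a single sign $\epsilon$ such that $\det(1 - \sigma) = 3\epsilon\kappa_B(\sigma)\kappa_D(\sigma)$ on $\EEE[9]$ for all $\sigma \in \pi$.

A curve as in the statement is the fibre of $\EEE$ at some homomorphism $S \to \FF_p$. Taking $\sigma$ to be the corresponding Frobenius element shows that it has $3\epsilon\ind(B)\ind(D)$ points modulo $9$, since this product is the same for both choices of $\ind$. The curve $y^2 + 2y = x^3$ over $\FF_7$ has $12$ points, and $B = D = 2$ is not a cube in $\FF_7$. Thus $\epsilon = 1$.
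\end{proof}

\begin{corollary}
In the case $v = -1$ of Theorem \ref{thm:density}, write $E$ in the form \eqref{eq:curve} with $A, B \in \QQ$. Then
$$ \delta =
\begin{cases}
(1, 0, 0) & \text{if } B \text{ or } D \text{ is a cube in } \QQ, \\
(\tfrac13, \tfrac23, 0) & \text{if neither is a cube but } B / D \text{ is}, \\
(\tfrac59, \tfrac29, \tfrac29) & \text{otherwise}.
\end{cases}
$$
\end{corollary}

\begin{proof}
By Proposition \ref{prop:kummer}, the residue of $\LLL(E, \chi)$ is $-b\ind(B)\ind(D)$ for all but finitely many $p$. Chebotarev's theorem for $\QQ(\zeta_3, \sqrt[3]{B}, \sqrt[3]{D}) / \QQ(\zeta_3)$ gives the first two cases. It also gives the third, provided that $B$ and $D$ are independent modulo cubes in $\QQ$, and hence in its quadratic extension $\QQ(\zeta_3)$.

It remains to exclude the possibility that $BD$ is a cube while $B$ is not. In that case $A \ne 0$, as otherwise $BD = -27B^2$. So the three terms of $27B + D = A^3$ are non-zero, and their product is a cube. Scale them by a common factor to be pairwise coprime integers. Their product is still a cube, so each is a cube. This contradicts Euler's theorem that $X^3 + Y^3 = Z^3$ has no solution in non-zero integers.
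\end{proof}

\begin{example}
The curves with Cremona labels 20a1 and 36a1 both have $c_0(E) = 1$ and $\LLL(E) = \tfrac16$, so $v = -1$ and $b = 2$. For 20a1, one can take $(A, B, D) = (2, 4, -100)$, so $(\delta_E(0), \delta_E(1), \delta_E(2)) = (\tfrac59, \tfrac29, \tfrac29)$. For 36a1, one can take $(A, B, D) = (0, 2, -54)$, so $(\delta_E(0), \delta_E(1), \delta_E(2)) = (\tfrac13, \tfrac23, 0)$.
\end{example}

\appendix

\section{Tables of Galois images}
\label{sec:tables}

This section translates Theorem \ref{thm:density} into the labels of \cite[Tables 1 and 2]{Ang24}, which list the same reordered triple $\delta$. It is needed only for comparison with those tables.

\subsection*{Mod-3 images}

The groups $\GL_2(\FF_3)$, 3B.1.2, 3B, 3Cs, 3Nn and 3Ns have orders $48$, $6$, $12$, $4$, $16$ and $8$. Halving these and consulting \eqref{eq:mod3} gives the six triples of the first table.

\subsection*{3-adic images}

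Fourteen of the $21$ rows of the second table fall into three evident families.
\begin{itemize}
\item For the seven groups lying over 3Cs.1.1, the group $G$ is trivial modulo $3$. So $\beta = 0$ and $\delta = (1, 0, 0)$.
\item For 9.24.0.1, 9.72.0.5, 9.72.0.6, 9.72.0.7, 27.72.0.1 and 27.648.13.25, every listed generator has lower left entry divisible by $9$. So $\gamma = 0$ and $\delta = (1, 0, 0)$.
\item The group 3.8.0.1 has level $3$, and contains $\smat{1}{2}{0}{1}$ and $\smat{1}{0}{3}{1}$. So $V = \FF_3^2$ and $\delta = (\tfrac59, \tfrac29, \tfrac29)$.
\end{itemize}

In the other seven rows, each generator has the form $M = \smat{1 + 3\alpha}{\beta}{3\gamma}{*}$. Let $\varepsilon(M) = \pm1$ be its determinant modulo $3$, and let $w(M) \coloneqq (\varepsilon(M)\beta, \gamma) \in \FF_3^2$. Then $w(MM') = w(M) + \varepsilon(M)w(M')$. Hence $V$ is spanned by the vectors $w(M)$ for generators with $\varepsilon = 1$, together with the differences $w(M) - w(M')$ for pairs of generators with $\varepsilon = -1$. The listed generators give the following vectors.
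$$
\begin{array}{|c|c|c|}
\hline
\text{Label} & w(M) \text{ for } \varepsilon(M) = 1 & w(M) \text{ for } \varepsilon(M) = -1 \\
\hline
9.24.0.2 & & (0, 0), \ (1, 2) \\
9.72.0.8 & (1, 2) & (2, 2) \\
9.72.0.9 & (0, 0), \ (2, 1) & (1, 1) \\
9.72.0.10 & & (1, 2), \ (0, 0) \\
27.648.18.1 & (0, 0), \ (1, 2) & (2, 0) \\
27.1944.55.43 & (2, 1) & (2, 0) \\
27.1944.55.44 & (2, 1) & (2, 0) \\
\hline
\end{array}
$$
In each row $V$ is the line $\gamma = -\beta$, so $\delta = (\tfrac13, \tfrac23, 0)$. All $21$ triples agree with the second table.

\end{document}
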